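\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\h}{\,d\mathcal{H}^{n-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Res}{\mathcal R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{An optimal insulation problem under a mean curvature constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.}
A convex conductor in $\R^n$, $n\ge3$, is kept at unit temperature and coated with an insulating layer of constant thickness $\delta$, which loses heat through a Robin condition of parameter $\beta>0$. Della Pietra, Nitsch and Trombetti proved that the ball has the largest heat dispersion when the mean width is prescribed. We prescribe instead the total mean curvature, which is the weakest quermassintegral constraint that keeps the dispersion bounded. We prove that the ball of radius $R$ is then a maximizer for every thickness if and only if
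\[
\beta R\ge\frac{(n-1)(n-3)}{n-2},
\]
and that in this case it is the only one. For a single thickness and $n\ge4$, we compute the supremum whenever $(\beta R,\delta/R)$ lies outside a compact subset of $(0,\infty)^2$. It is either attained by the ball or approached by thin cylinders. The remaining parameters are the subject of an open problem.
\end{abstract}

\section{Introduction}

When designing an insulation, it is useful to know how much heat a body can lose in the worst case, given only one number describing its size. The quality of such an estimate depends on which number is chosen. In this paper we look for the best choice among the classical measures of size of a convex body.

Let $D\subset\R^n$ be a bounded open convex set, let $B$ be the open unit ball, and let $\Omega=D+\delta B$ with $\delta>0$. The set $D$ is the conductor and $\Omega\setminus\bar D$ is the insulator. For $\beta>0$ the heat dispersion is
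\begin{equation}\label{disp}
I_{\beta,\delta}(D)=\min\left\{\int_\Omega|\nabla\varphi|^2dx+\beta\int_{\de\Omega}\varphi^2\h,\ \varphi\in H^1(\Omega),\ \varphi=1\text{ in }D\right\}.
\end{equation}
The minimizer $u$ is the temperature. It is harmonic in the layer and satisfies $\frac{\de u}{\de\nu}+\beta u=0$ on $\de\Omega$.

Della Pietra, Nitsch and Trombetti \cite{dnt} proved that the disk maximizes $I_{\beta,\delta}$ among connected planar sets of given perimeter. For $n\ge3$ they proved that the ball maximizes it among convex sets of given quermassintegral $W_{n-1}$, that is, of given mean width. Both results were extended to the $p$-Laplacian in \cite{bar}; see also \cite{jx} for a recent treatment of the quasilinear case through quermassintegrals. Related insulation problems are studied in \cite{acnt,bnnt}.

By the Aleksandrov--Fenchel inequalities, the radius of the ball having the same $W_k$ as $D$ increases with $k$. Hence the mean width gives the largest comparison ball, and one would like to lower $k$ as far as possible. In Section~\ref{sec:set} we observe that for $n\ge3$ neither the volume ($k=0$) nor the perimeter ($k=1$) bounds the dispersion. The best possible constraint is therefore $W_2$, which is proportional to the total mean curvature of $\de D$.

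In Section~\ref{sec:all} we prove our main result, Theorem~\ref{main}. The inequality
\[
I_{\beta,\delta}(D)\le I_{\beta,\delta}(B_R)\quad\text{for all }\delta>0\text{ and all convex }D\text{ with }W_2(D)=W_2(B_R)
\]
holds if and only if
\begin{equation}\label{gamma}
\beta R\ge\gamma:=\frac{(n-1)(n-3)}{n-2}.
\end{equation}
For $n=3$ we have $\gamma=0$ and $W_2=W_{n-1}$, and we recover the result of \cite{dnt}. For $n\ge4$, in the range \eqref{gamma}, our inequality is strictly stronger than the one in \cite{dnt}, and the mean width can be arbitrarily large when $W_2$ is fixed.

In Section~\ref{sec:one} we fix the thickness. For $n\ge4$ we show that
\begin{equation}\label{formula}
\sup_{W_2(D)=W_2(B_R)}I_{\beta,\delta}(D)=\max\left\{I_{\beta,\delta}(B_R),\ \gamma\, n\omega_nR^{n-2}\right\},\qquad\omega_n=|B|,
\end{equation}
provided $(\beta R,\delta/R)$ lies outside a compact subset of $(0,\infty)^2$. In particular, for thin layers and for thick layers we find the exact value of $\beta$ below which the ball stops being optimal.

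We use two families of test functions. Functions of the distance from $D$ go back to \cite{ps} and are the tool of \cite{dnt}. Van den Berg \cite{vdb} combined them with the Aleksandrov--Fenchel inequalities to bound the Newtonian capacity by $W_2$, and our Lemma~\ref{par} adapts his argument. It gives the constant $n-2$ in place of $\gamma$. To reach $\gamma$ we use functions built on the inverse mean curvature flow, an idea introduced for the capacity by Bray and Miao \cite{bm} (see also \cite{fs}). The new point is that, for a convex set of small perimeter, $W_2$ initially grows along the flow at most about as fast as for a cylinder, which is slower than for a ball.

We have not been able to prove \eqref{formula} for all values of the parameters. This is discussed in Section~\ref{sec:rem}, where we also record an improvement of the bound of \cite{dnt} that holds for every $\beta$.

\section{Insulating problem}\label{sec:set}

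Throughout the paper $n\ge3$, convex sets are open, bounded and nonempty, and
\[
m=n-1,\qquad\sigma=n\omega_n,\qquad c=\frac{m-2}{m-1},\qquad\text{so that }\gamma=mc.
\]

\subsection{Preliminaries on convex sets}

We refer to \cite{schn} for the following facts. The quermassintegrals $W_0,\dots,W_n$ are monotone under inclusion and continuous in the Hausdorff distance, with $W_0(D)=|D|$, $nW_1(D)=P(D)$ and $W_n=\omega_n$. The Steiner formula reads
\[
p(t):=\frac{P(D+tB)}{\sigma}=\sum_{k=0}^m\binom mk a_kt^k,\qquad a_k=\frac{W_{k+1}(D)}{\omega_n}.
\]
The Aleksandrov--Fenchel inequalities give $W_k^2\ge W_{k-1}W_{k+1}$ for $1\le k\le n-1$, and
\begin{equation}\label{af}
\left(\frac{W_i(D)}{\omega_n}\right)^{\frac1{n-i}}\le\left(\frac{W_j(D)}{\omega_n}\right)^{\frac1{n-j}},\qquad0\le i<j\le n-1,
\end{equation}
with equality in \eqref{af} only for balls.

Let $\K_R$ be the class of convex sets with $W_2(D)=W_2(B_R)=\omega_nR^{n-2}$. Since $I_{\beta,\delta}(RD)=R^{n-2}I_{\beta R,\delta/R}(D)$, we will mostly work in $\K_1$. For $D\in\K_1$ we write
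\[
a=a_0=\frac{P(D)}{\sigma}.
\]
By \eqref{af}, $0<a\le1$, and $a=1$ only for balls. The sequence $a_k$ is log-concave and $a_1=1$, so $a_k\le a^{1-k}$. Since moreover $a_m=1$,
\begin{equation}\label{steiner}
\begin{gathered}
p(t)\le Q_a(t):=a^{1-m}\big((a+t)^m-t^m\big)+t^m,\\
Q_a(t)\le a^{1-m}(a+t)^m,\qquad Q_a(t)\le a^{2-m}(1+t)^m.
\end{gathered}
\end{equation}

\subsection{General bounds for the heat dispersion}

We introduce the thermal resistance
\[
\Res_{\beta,\delta}(D)=\frac{\sigma}{I_{\beta,\delta}(D)}
\]
and, for $\beta\ge0$, the quantity
\[
Y_\beta(D)=\inf\left\{\int_{\R^n}\big(|\nabla v|^2+\beta^2v^2\big)dx,\ v\in\mathrm{Lip}_c(\R^n),\ v=1\text{ in }D\right\}.
\]
Thus $Y_0$ is the Newtonian capacity. The functional $Y_\beta$ is translation invariant and monotone under inclusion, and $Y_\beta(tD)\le t^nY_\beta(D)$ for $t\ge1$. Hence it is continuous on convex sets in the Hausdorff distance.

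\begin{lemma}\label{basic}
Let $D$ be a convex set. Then
\begin{equation}\label{web}
\Res_{\beta,\delta}(D)\ge\int_0^\delta\frac{dt}{p(t)}+\frac1{\beta p(\delta)},
\end{equation}
with equality for balls. Moreover, $\Res_{\beta,\delta}(D)$ is a concave function of $1/\beta$, and
\begin{gather}
\Res_{\beta,\delta}(D)\ge\Res_{\beta',\delta}(D)+\left(\frac1\beta-\frac1{\beta'}\right)\frac1{p(\delta)}\qquad\text{if }\beta<\beta',\label{series}\\
I_{\beta,\delta}(D)\le Y_\beta(D).\label{yuk}
\end{gather}
\end{lemma}

\begin{proof}
Let $d$ be the distance from $D$ and let $N$ be the right-hand side of \eqref{web}. By the coarea formula, $\varphi=1-N^{-1}\int_0^{d}dt/p(t)$ has energy $\sigma/N$. For a ball, $\varphi$ solves the Euler--Lagrange equation of \eqref{disp}. This proves the first assertion.

With $s=1/\beta$ we have
\[
\frac1{I_{\beta,\delta}(D)}=\sup\left\{2k-\int_\Omega|\nabla\varphi|^2dx-\int_{\de\Omega}\frac{\varphi^2}{s}\h,\ k\in\R,\ \varphi=k\text{ in }D\right\}.
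\]
The expression being maximized is jointly concave in $(k,\varphi,s)$, so the supremum is concave in $s$. By \eqref{web}, $\Res_{\beta,\delta}(D)\ge s/p(\delta)$ for all $s>0$. A concave function with this lower bound has all its difference quotients at least $1/p(\delta)$, which is \eqref{series}.

Finally, let $v\in\mathrm{Lip}_c(\R^n)$ and let $X$ be a locally Lipschitz vector field on $\R^n\setminus\Omega$. The divergence theorem applied to $v^2X$ gives
\begin{equation}\label{trace}
\int_{\de\Omega}v^2X\cdot\nu\h\le\int_{\R^n\setminus\Omega}\Big(|\nabla v|^2+\big(|X|^2-\dive X\big)v^2\Big)dx.
\end{equation}
Since $d$ is convex, the choice $X=\beta\nabla d$ yields \eqref{yuk}.
\end{proof}

The competitors of the ball are long thin cylinders.

\begin{prop}\label{cyl}
Let $\beta,\delta>0$. Then $I_{\beta,\delta}$ is unbounded among convex sets of given perimeter, and among convex sets of given volume. If $n\ge4$, then $\sup_{\K_1}I_{\beta,\delta}\ge\gamma\sigma$.
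\end{prop}

\begin{proof}
Let $Z$ be the product of an $m$-dimensional ball of radius $\eps$ and the interval $(0,L)$. Minimizing the energy separately on each cross-section, we get
\[
I_{\beta,\delta}(Z)\ge m\omega_mL\left(\int_\eps^{\eps+\delta}t^{1-m}dt+\frac1{\beta(\eps+\delta)^{m-1}}\right)^{-1}.
\]
Let $\eps\to0$. If the perimeter or the volume is fixed, then $L$ is of order $\eps^{1-m}$ or $\eps^{-m}$, and the right-hand side diverges. If $m\ge3$ and $Z\in\K_1$, then
\[
m\sigma=\frac d{dt}P(Z+tB)\Big|_{t=0}=m\omega_m\big((m-1)L\eps^{m-2}+\pi\eps^{m-1}\big),
\]
and the right-hand side tends to $(m-2)m\sigma/(m-1)=\gamma\sigma$.
\end{proof}

\section{Maximization of the heat dispersion: all thicknesses}\label{sec:all}

\begin{theorem}\label{main}
Let $n\ge3$ and $\beta,R>0$. If $\beta R\ge\frac{(n-1)(n-3)}{n-2}$, then
\[
I_{\beta,\delta}(D)\le I_{\beta,\delta}(B_R)
\]
for every $\delta>0$ and every convex set $D$ with $W_2(D)=W_2(B_R)$, and equality holds only if $D$ is a ball. If $\beta R<\frac{(n-1)(n-3)}{n-2}$, then for every sufficiently small $\delta$ the inequality fails for some such $D$.
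\end{theorem}

The proof requires two lemmas. The first is effective unless $a$ is small, and the second is effective when $a$ is small.

\subsection{Parallel sets}

For $0<a\le1$ let
\begin{equation}\label{F}
F(a)=\frac1{m-1}+\frac{a^{m-1}}{(a+\delta)^m}\left(\frac1\beta-\frac{a+\delta}{m-1}\right).
\end{equation}

\begin{lemma}\label{par}
Let $D\in\K_1$ be different from a ball. Then $\Res_{\beta,\delta}(D)\ge F(a)$ and $\Res_{\beta,\delta}(B)=F(1)$. Moreover:
\begin{enumerate}
\item[(i)] $F(a)>\min\{\frac1{m-1},F(1)\}$. In particular, $F(a)>F(1)$ if $\beta(1+\delta)\ge m-1$.
\item[(ii)] $F(a)>F(1)$ if $a\ge(m-1)\delta$.
\item[(iii)] If $\Res_{\beta,\delta}(D)>\Res_{\beta,\delta}(B)$ for one value of $\beta$, the same holds for all larger values.
\end{enumerate}
\end{lemma}

\begin{proof}
Inserting $p(t)\le a^{1-m}(a+t)^m$ in \eqref{web} gives $\Res_{\beta,\delta}(D)\ge F(a)$, and for $B$ both inequalities are equalities. In the variable $y=a/(a+\delta)$,
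\[
F=\frac{1-y^{m-1}}{m-1}+\frac{y^{m-1}(1-y)}{\beta\delta},\qquad
\frac{dF}{dy}=\frac{y^{m-2}}{\beta\delta}\,(m-1-\beta\delta-my).
\]
Hence $F$ has no interior local minimum, and $F(0^+)=\frac1{m-1}$. This gives (i). Also, $F$ is strictly decreasing for $y\ge\frac{m-1}m$, which gives (ii). Finally, $F(1)$ is affine in $1/\beta$, so $\Res_{\beta,\delta}(D)-\Res_{\beta,\delta}(B)$ is concave in $1/\beta$. By (i) it is positive for large $\beta$, and (iii) follows.
\end{proof}

\subsection{Inverse mean curvature flow}

Let $D\in\K_1$ have smooth boundary with principal curvatures $0<\kappa_1\le\dots\le\kappa_m$. We denote by $A$ the second fundamental form and set $H=\kappa_1+\dots+\kappa_m$. The flow with outer normal velocity $1/H$ starting from $\de D$ exists for all times $\tau\ge0$, and consists of the boundaries of smooth convex sets $D_\tau$ with positive principal curvatures (\cite{ger,urb}; see also the Appendix of \cite{cd}). Let
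\[
M(\tau)=\frac{W_2(D_\tau)}{\omega_n}=\frac1{m\sigma}\int_{\de D_\tau}H\h\ge1.
\]
The first variation formulas and the inequality $W_0W_2\le W_1^2$ give
\begin{equation}\label{flow}
P(D_\tau)=\sigma ae^\tau,\quad
M'=\frac1{m\sigma}\int_{\de D_\tau}\left(H-\frac{|A|^2}H\right)\h,\quad
|D_\tau|\le\frac{\sigma a^2e^{2\tau}}{nM}.
\end{equation}
Let $f$ be Lipschitz on $[0,T]$, with $f(0)=1$ and $f(T)=0$. The function $v$ equal to $1$ in $D$, to $f(\tau)$ on $\de D_\tau$ and to $0$ outside $D_T$ is admissible for $Y_\beta(D)$. Since $|\nabla v|=|f'|H$, the coarea formula gives
\begin{equation}\label{energy}
\int_{\R^n}|\nabla v|^2dx=m\sigma\int_0^Tf'(\tau)^2M(\tau)\,d\tau.
\end{equation}

For $n\ge4$ and any $D\in\K_1$ we set
\[
\delta_0=\frac1{m(m-2)},\qquad q=\frac1{m-2},\qquad\theta=a^{\frac{m-1}m},\qquad\chi=\frac{\gamma a^2}n.
\]

\begin{lemma}\label{imcf}
Let $n\ge4$, $D\in\K_1$ and $0<\alpha<1$. If $\chi<2\alpha^{1+2q}$, then
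\[
\frac{Y_\gamma(D)}{\gamma\sigma}\le\frac1{1-\alpha}\left(1+\frac\theta{m^2-2m-1}\right)+2^{1-q}\chi\alpha^{-q}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $D$ is smooth with positive curvatures. Kober's inequality \cite{kob} states that, for positive $x_1,\dots,x_m$,
\[
\sum_ix_i-m\Big(\prod_ix_i\Big)^{1/m}\le\sum_{i<j}\big(\sqrt{x_i}-\sqrt{x_j}\big)^2.
\]
Take $x_i=\kappa_i^2$ and let $G=(\kappa_1\cdots\kappa_m)^{1/m}\le H/m$. We obtain $H^2\le(m-1)|A|^2+mG^2$, and hence
\[
H-\frac{|A|^2}H\le cH+\frac G{m-1}.
\]
Since $\int_{\de D_\tau}G^m\h=\sigma$, H\"older's inequality and \eqref{flow} give
\[
M'\le cM+\frac\theta{m(m-1)}e^{\frac{m-1}m\tau}.
\]
Now $\frac{m-1}m-c=\frac1{m(m-1)}=c\delta_0$. Integrating, and setting $\lambda=e^{-c\tau}$, we get
\[
1\le M\le\bar M:=\frac{1-\theta+\theta\lambda^{-\delta_0}}\lambda.
\]
Note that $\lambda\bar M\ge1$.

We choose $f=(\lambda-\alpha)/(1-\alpha)$, with $e^{-cT}=\alpha$, and take $s=f(\tau)$ as a new variable. Thus $\lambda=\alpha+(1-\alpha)s$ and $e^{2\tau}=\lambda^{-2-2q}$. From \eqref{flow}, \eqref{energy} and $\int v^2dx=\int_0^12s|\{v>s\}|\,ds$ we deduce
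\[
\frac{Y_\gamma(D)}{\gamma\sigma}\le\int_0^1\left(UM+\frac VM\right)ds,\qquad U=\frac\lambda{1-\alpha},\quad V=\frac{2\chi s}{\lambda^{2+2q}}.
\]
Since $(\lambda-\alpha)/\lambda^2\le1/(4\alpha)$, the hypothesis implies
\[
V\le\frac\chi{2(1-\alpha)\alpha^{1+2q}}<\frac1{1-\alpha}\le UM\bar M.
\]
Therefore
\[
UM+\frac VM\le U\bar M+\frac V{\bar M}\le\frac{1-\theta+\theta\lambda^{-\delta_0}}{1-\alpha}+\frac{2\chi s}{\lambda^{1+2q}}.
\]
It remains to integrate in $s$. As $\lambda\ge s$,
\[
\int_0^1\lambda^{-\delta_0}ds\le\frac1{1-\delta_0}=1+\frac1{m^2-2m-1}.
\]
A direct computation gives $\int_0^12s\lambda^{-3}ds=1/\alpha$, so by H\"older's inequality
\[
\int_0^1\frac{2s}{\lambda^{1+2q}}\,ds\le\left(\int_0^1\frac{2s}\lambda\,ds\right)^{1-q}\left(\int_0^1\frac{2s}{\lambda^3}\,ds\right)^q\le2^{1-q}\alpha^{-q}.\qedhere
\]
\end{proof}

\subsection{Optimality of the ball}

\begin{proof}[Proof of Theorem \ref{main}]
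We take $R=1$. If $n=3$, then $p(t)=a+2t+t^2<(1+t)^2$ unless $D$ is a ball, and the result follows from \eqref{web}. So let $m\ge3$.

If $\beta<\gamma$, then $I_{\beta,\delta}(B)\to\beta\sigma<\gamma\sigma$ as $\delta\to0$. The last assertion of the theorem then follows from Proposition~\ref{cyl}.

Now let $D\in\K_1$ be different from a ball. By Lemma~\ref{par}(iii), it is enough to prove $I_{\beta,\delta}(D)<I_{\beta,\delta}(B)$ for $\beta=\gamma=(m-1)/(1+\delta_0)$. This is true if $F(a)>F(1)$, so we assume $F(a)\le F(1)$. Then Lemma~\ref{par}(i) and (ii) give
\[
\delta<\delta_0,\qquad a<(m-1)\delta\le\frac\delta{\delta_0}.
\]
With $\eta=\delta_0-\delta>0$, the inequality $F(a)\le F(1)$ reads
\[
\frac{a^{m-1}(1-a+\eta)}{(a+\delta)^m}\le\frac\eta{(1+\delta)^m}.
\]
Since $1-a+\eta>\eta(1+1/\delta_0)=(m-1)^2\eta$, we get
\begin{equation}\label{small}
(m-1)^2(1+\delta)^m\theta^m<(a+\delta)^m.
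\end{equation}
We choose $\alpha=\delta/(2+\delta)$, so that $1/(1-\alpha)=1+\delta/2$, and we claim that
\begin{equation}\label{claim}
\chi<2\alpha^{1+2q},\qquad\frac{(1+\delta/2)\,\theta}{m^2-2m-1}+2^{1-q}\chi\alpha^{-q}<\frac\delta2.
\end{equation}
Assume \eqref{claim} for the moment. Then \eqref{yuk} and Lemma~\ref{imcf} give $I_{\gamma,\delta}(D)<\gamma\sigma(1+\delta)$. On the other hand,
\[
(m-1)F(1)=1+\frac\eta{(1+\delta)^m}\le1+\frac\eta{1+\delta}=\frac{1+\delta_0}{1+\delta},
\]
that is, $I_{\gamma,\delta}(B)\ge\gamma\sigma(1+\delta)$. So the theorem follows from \eqref{claim}, which we now prove.

\medskip
\emph{The case $m=3$.} Here $q=1$, $\delta<\frac13$, $\alpha<\frac17$ and $\chi=\frac38\theta^3$. The function $\psi(t)=4^{1/3}(1+\delta)t-t^{3/2}$ is increasing on $[0,1]$, and \eqref{small} says that $\psi(\theta)<\delta$. At $t=\frac32\alpha<\frac34\delta$, using $4^{1/3}>\frac{19}{12}$, we have
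\[
\frac{\psi(t)-\delta}t>\frac{19}{12}(1+\delta)-\sqrt{\frac{3\delta}4}-\frac{4+2\delta}3=\frac14+\frac{11}{12}\delta-\sqrt{\frac{3\delta}4}>0,
\]
by the arithmetic-geometric mean inequality. Hence $\theta<\frac32\alpha$ and $\chi<\frac{81}{64}\alpha^3<2\alpha^3$. Moreover,
\[
\left(1+\frac\delta2\right)\frac\theta2<\frac38\delta,\qquad\frac\chi\alpha<\frac{81}{64}\cdot\frac17\cdot\frac\delta2<\frac\delta8,
\]
and \eqref{claim} holds.

\medskip
\emph{The case $m\ge4$.} Let $z=\delta/a>\frac1{m-1}$. By \eqref{small},
\[
\frac{(1+z)^m}z>\frac{(m-1)^2}\delta>m(m-2)(m-1)^2.
\]
The left-hand side is increasing for $z\ge\frac1{m-1}$. At $z=8/m$ the inequality fails, because
\[
\left(1+\frac8m\right)^m\le8(m-2)(m-1)^2.
\]
Indeed, this is $81\le144$ for $m=4$; it follows from $2^8\le384$ for $5\le m\le8$, and from $e^8\le3584$ for $m\ge9$. Therefore $a<m\delta/8$.

By \eqref{small}, $\theta<a+\delta<(1+m/8)\delta$. Since $\delta<\frac18$,
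\[
\frac{(1+\delta/2)\,\theta}{m^2-2m-1}<\frac{17}{16}\cdot\frac{1+m/8}{m^2-2m-1}\,\delta\le\frac{17}{16}\cdot\frac3{14}\,\delta<\frac\delta4.
\]
Next,
\[
\chi=\frac{a^2}{(m^2-1)\delta_0}<\frac{\delta^2}{60\,\delta_0},\qquad\delta<\frac{17}8\alpha.
\]
We also have $\alpha<\delta_0/2$, $q\le\frac12$ and $(2/\delta_0)^q\le4$, the latter because $2m(m-2)\le4^{m-2}$. Thus $\alpha^{1-q}\le2\delta_0$ and $\alpha^{1-2q}\le8\delta_0$. It follows that
\[
\frac\chi{\alpha^{1+2q}}<\left(\frac{17}8\right)^2\frac8{60}<2,\qquad
\frac{2\chi}{\alpha^q}<2\cdot\frac{17}8\cdot\frac2{60}\,\delta<\frac\delta4,
\]
which proves \eqref{claim}.
\end{proof}

We can now say exactly which quermassintegrals can replace $W_{n-1}$.

\begin{cor}
Let $\beta R\ge\gamma$, $\delta>0$ and $0\le k\le n-1$. Then $B_R$ maximizes $I_{\beta,\delta}$ among convex sets with $W_k(D)=W_k(B_R)$ if and only if $k\ge2$.
\end{cor}

\begin{proof}
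By Proposition~\ref{cyl} and Theorem~\ref{main}, only the case $k\ge3$ remains, and then $m\ge3$. By \eqref{af}, $D\in\K_r$ for some $r\le R$. With $b(r)=\max\{\beta,\gamma/r\}$, Theorem~\ref{main} gives $I_{\beta,\delta}(D)\le I_{b(r),\delta}(D)\le I_{b(r),\delta}(B_r)$. Since $b(R)=\beta$, it suffices to show that
\[
\Res_{b(r),\delta}(B_r)=\int_r^{r+\delta}t^{-m}dt+\frac1{b(r)(r+\delta)^m}
\]
decreases in $r$. This is clear where $b(r)=\beta$. Elsewhere, with $y=r/(r+\delta)$, the derivative is
\[
r^{-m}\left[y^m\left(1+\frac{1-my}\gamma\right)-1\right].
\]
It is negative if $my\ge1$. It is also negative if $my<1$, because then $y<\frac13$, while $\gamma\ge\frac32$.
\end{proof}

\section{Maximization of the heat dispersion: a given thickness}\label{sec:one}

In this section $n\ge4$. We define $\beta^*$ by
\begin{equation}\label{bstar}
\frac1{\beta^*}=\frac{R+\delta}{n-2}+\frac{(R+\delta)^{n-1}}{(n-1)(n-2)(n-3)R^{n-2}}.
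\end{equation}
By \eqref{F}, this is the value of $\beta$ for which $I_{\beta,\delta}(B_R)=\gamma\sigma R^{n-2}$. Note that $\beta^*R<\gamma$.

\begin{theorem}\label{second}
For all $\beta,\delta,R>0$,
\begin{equation}\label{two}
\max\{I_{\beta,\delta}(B_R),\gamma\sigma R^{n-2}\}\le\sup_{\K_R}I_{\beta,\delta}\le\max\{I_{\beta,\delta}(B_R),(n-2)\sigma R^{n-2}\},
\end{equation}
and balls are the only maximizers if $\beta(R+\delta)\ge n-2$. Moreover, there exists $\Lambda>1$, depending only on $n$, such that for $(\beta R,\delta/R)\notin[\Lambda^{-1},\Lambda]^2$ the following holds.
\begin{enumerate}
\item[(i)] If $\beta\ge\beta^*$, the maximizers of $I_{\beta,\delta}$ in $\K_R$ are exactly the balls.
\item[(ii)] If $\beta<\beta^*$, the supremum equals $\gamma\sigma R^{n-2}$ and is not attained.
\end{enumerate}
\end{theorem}

We take $R=1$ and write $\rho=1+\delta$. The main step is to show that at $\beta=\beta^*$ degenerate sets stay strictly below the value $\gamma\sigma$, although thin cylinders approach it.

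\begin{lemma}\label{long}
There exists $a_*\in(0,1)$, depending only on $n$, such that $I_{\beta^*,\delta}(D)<\gamma\sigma$ for every $\delta>0$ and every $D\in\K_1$ with $a\le a_*$.
\end{lemma}

\begin{proof}
Suppose by contradiction that there is a sequence of pairs $(D,\delta)$ with $a\to0$ and $I_{\beta^*,\delta}(D)\ge\gamma\sigma$. We omit the index, and denote by $C$ positive constants independent of it. By \eqref{web} and \eqref{steiner},
\[
\gamma\le\beta^*p(\delta)\le\gamma a(1+\delta/a)^m,
\]
so $\delta/a\to\infty$. Let $w=a_{m-1}=W_{n-1}(D)/\omega_n$. Since $w\le a^{2-m}$, we may assume that $wa^{m-2}\to\ell\in[0,1]$. When estimating $Y_\gamma(D)$ or $Y_0(D)$ we may assume, by continuity, that $D$ is smooth with positive curvatures.

The inequality $|A|^2\ge(H-\kappa_1-\dots-\kappa_j)^2/(m-j)$, for $j=1,2$, gives
\begin{equation}\label{point}
H-\frac{|A|^2}H\le cH+C\kappa_1,\qquad H-\frac{|A|^2}H\le c'H+C\kappa_2,
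\end{equation}
where $c'=\frac{m-3}{m-2}<c$.

\medskip
\emph{The case $\ell=0$.} The quantity $w(\tau)=W_{n-1}(D_\tau)/\omega_n$ is the mean over the unit sphere of the support function of $D_\tau$, and also of $\frac1m\sum_i\kappa_i^{-1}$. The time derivative of the support function is $1/H\le m^{-2}\sum_i\kappa_i^{-1}$. Hence $w(\tau)\le we^{\tau/m}$. Moreover,
\[
\int_{\de D_\tau}\kappa_2^{m-1}\h\le\int_{\de D_\tau}\kappa_1\cdots\kappa_m\sum_i\kappa_i^{-1}\h=m\sigma w(\tau).
\]
Fix $T$ such that $N=\int_0^Te^{-c'\tau}d\tau>1/c$. By H\"older's inequality, for $\tau\le T$,
\[
\int_{\de D_\tau}\kappa_2\h\le C\big(wa^{m-2}\big)^{\frac1{m-1}}\to0.
\]
Then \eqref{flow} and \eqref{point} give $M(\tau)\le e^{c'\tau}+o(1)$ uniformly on $[0,T]$, and $|D_T|\to0$. Choosing $f(\tau)=N^{-1}\int_\tau^Te^{-c't}dt$ in \eqref{energy}, we obtain
\[
I_{\beta^*,\delta}(D)\le Y_\gamma(D)\le\frac{m\sigma}N+o(1).
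\]
Since $m/N<\gamma$, this is a contradiction.

\medskip
\emph{The case $\ell>0$.} By John's theorem, after a translation, $E\subset D\subset nE$ for an ellipsoid $E$ centered at the origin, with semiaxes $l_1\ge\dots\ge l_n$. Comparison with boxes shows that $W_{n-i}(D)$ is comparable to $l_1\cdots l_i$. So $w$, $1$ and $a$ are comparable to $l_1$, $l_1\cdots l_{m-1}$ and $l_m$, respectively. It follows that $l_2wa^{m-3}\le C$, and hence $l_2\le Ca$. Thus $\bar D$ lies in an open round cylinder of radius $\eps=Ca$ about a line $\R e$, with $|e|=1$.

We first prove that
\begin{equation}\label{cap}
\frac\sigma{Y_0(D)}\ge\frac1\gamma-Ca^{m-\frac32}.
\end{equation}
The cylinders of radius $\eps e^{\tau/(m-1)}$ move by inverse mean curvature flow, so by the maximum principle they contain $D_\tau$. Let $\Pi$ be the orthogonal projection onto $e^\perp$, and write $\nu_e=\nu\cdot e$ and $e^T=e-\nu_e\nu$. Differentiating at $t=0$ the identity $\int_{\de(D_\tau+tB)}|\nu_e|\h=2\mathcal H^m(\Pi(D_\tau+tB))$, we find
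\[
\int_{\de D_\tau}H|\nu_e|\h=2\mathcal H^{m-1}\big(\de(\Pi D_\tau)\big)\le C\eps^{m-1}e^\tau,
\]
where the boundary of $\Pi D_\tau$ is taken in $e^\perp$. The tangential divergence of $\nu_ee^T$ is $A(e^T,e^T)-H\nu_e^2$, and $\kappa_1\le A(e^T,e^T)+H\nu_e^2$. Hence
\[
\int_{\de D_\tau}\kappa_1\h\le2\int_{\de D_\tau}H\nu_e^2\h\le C\eps^{m-1}e^\tau.
\]
By \eqref{flow} and \eqref{point}, $M'\le cM+C\eps^{m-1}e^\tau$, and therefore
\[
M(\tau)\le e^{c\tau}\left(1+C\eps^{m-1}e^{\frac\tau{m-1}}\right).
\]
We take $f'$ proportional to $1/M$ in \eqref{energy} and let $T\to\infty$. Using $(1+t)^{-1}\ge1-t^\mu$ with $\mu=\frac{2m-3}{2m-2}$, we get
\[
\frac\sigma{Y_0(D)}\ge\frac1m\int_0^\infty\frac{d\tau}M\ge\frac1{mc}-C\eps^{m-\frac32}\int_0^\infty e^{-\frac{m-2-\mu}{m-1}\tau}d\tau.
\]
The last integral is finite because $\mu<1\le m-2$. This proves \eqref{cap}.

Next we compare the dispersion with the capacity. Let $\Sigma$ be the segment obtained by projecting $\bar D$ on $\R e$. Its Hausdorff distance from $\bar D$ is at most $\eps$, and we may assume $\delta\ge5\eps$. Let $r$ be the distance from $\Sigma$ and let $X=(m-2)\nabla r/r$. Since $\Delta r\ge(m-1)/r$, we have $\dive X\ge|X|^2$. On $\de\Omega$ we have $r\le\delta+\eps$. We also have $r\nabla r\cdot\nu\ge\delta-\eps$ there, because the convex set $\Omega$ contains $\Sigma+(\delta-\eps)B$. Hence, on $\de\Omega$,
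\[
X\cdot\nu\ge\frac{(m-2)(\delta-\eps)}{(\delta+\eps)^2}\ge\beta':=\frac{m-2}{\delta+4\eps},
\]
and \eqref{trace} gives $I_{\beta',\delta}(D)\le Y_0(D)$.

By \eqref{bstar},
\[
\frac1{\beta^*}-\frac\delta{m-2}=\frac{\rho^m-m\rho+m(m-1)}{m(m-1)(m-2)}.
\]
The numerator is at least $(m-1)^2$ for $\rho\ge1$, and is asymptotic to $\rho^m$ as $\rho\to\infty$. Since $\eps\to0$, we eventually have $1/\beta^*-1/\beta'\ge\rho^m/C$. Finally, $p(\delta)\le a^{2-m}\rho^m$ by \eqref{steiner}. So \eqref{series} and \eqref{cap} yield
\[
\Res_{\beta^*,\delta}(D)\ge\frac1\gamma-Ca^{m-\frac32}+\frac{a^{m-2}}C>\frac1\gamma
\]
for small $a$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The first sentence follows from Proposition~\ref{cyl} and Lemma~\ref{par}(i).

We claim that there are $0<\delta_1<\delta_2$, depending only on $n$, such that
\begin{equation}\label{crit}
\Res_{\beta^*,\delta}(D)>\frac1\gamma=\Res_{\beta^*,\delta}(B)
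\end{equation}
for all $\delta\notin[\delta_1,\delta_2]$ and all $D\in\K_1$ different from a ball. By Lemma~\ref{long} we may assume $a_*\le a<1$. If $\delta\le\delta_1:=a_*/(m-1)$, then \eqref{crit} follows from Lemma~\ref{par}(ii).

For large $\delta$ we use \eqref{web} and \eqref{steiner} in the form
\[
\Res_{\beta^*,\delta}(D)\ge\Phi_\delta(a):=\int_0^\delta\frac{dt}{Q_a(t)}+\frac1{\beta^*Q_a(\delta)},\qquad\Phi_\delta(1)=\frac1\gamma.
\]
The function
\[
\Phi_\infty(a)=\int_0^\infty\frac{dt}{Q_a(t)}=\int_0^\infty\frac{ds}{(1+s)^m-(1-a^{m-1})s^m}
\]
has a continuous negative derivative on $[a_*,1]$. On this interval $Q_a(t)\ge(1+t)^m/C$ and $|\de_aQ_a(t)|\le C(1+t)^{m-1}$, while $1/\beta^*\le C\rho^m$. Hence $|\Phi_\delta'-\Phi_\infty'|\le C/\rho$, with $C$ depending only on $n$. So $\Phi_\delta$ is strictly decreasing on $[a_*,1]$ for all $\delta$ larger than some $\delta_2$, and the claim is proved.

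Let $\delta\notin[\delta_1,\delta_2]$. Then (i) follows from \eqref{crit} and Lemma~\ref{par}(iii). If $\beta<\beta^*$, then \eqref{series} and \eqref{crit} give $I_{\beta,\delta}(D)<I_{\beta^*,\delta}(D)\le\gamma\sigma$ for all $D\in\K_1$. Together with Proposition~\ref{cyl}, this proves (ii).

Finally, let $\delta\in[\delta_1,\delta_2]$. If $\beta\ge\gamma$, then $\beta>\beta^*$ and (i) holds by Theorem~\ref{main}. If $\beta$ is smaller than a suitable constant depending only on $n$, then $\beta<\beta^*$ and $\beta a_*^{2-m}\rho^m<\gamma$. In this case $I_{\beta,\delta}(D)\le\beta\sigma p(\delta)<\gamma\sigma$ when $a\ge a_*$, and Lemma~\ref{long} gives $I_{\beta,\delta}(D)<\gamma\sigma$ when $a\le a_*$. So (ii) holds.
\end{proof}

\section{Remarks and open problems}\label{sec:rem}

For $n\ge4$ the constraint on $W_2$ requires a lower bound on $\beta$. If one wants a comparison ball that works for all $\beta$ at once, the smallest one is determined by the outer surface of the insulator. This follows from the standard estimate for inner parallel sets of a convex body, used for instance in \cite{bfnt}.

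\begin{prop}
Let $D$ be a convex set, let $\delta>0$, and define $r$ by $P(B_{r+\delta})=P(D+\delta B)$. Then $I_{\beta,\delta}(D)\le I_{\beta,\delta}(B_r)$ for every $\beta>0$.
\end{prop}

\begin{proof}
By the Brunn--Minkowski inequality for $W_1$ (see \cite{schn}), the function $p^{1/m}$ is concave on $[0,\infty)$. Since $p(t)^{1/m}>t$, we have $r>0$, and the difference quotients of $p^{1/m}$ are at least $1$. Hence $p(t)\le(r+t)^m$ on $[0,\delta]$, and \eqref{web} concludes the proof.
\end{proof}

By \eqref{af}, $r$ is strictly smaller than the radius $W_{n-1}(D)/\omega_n$ used in \cite{dnt}, unless $D$ is a ball. This is true also for $n=3$. No smaller radius works for all $\beta$, because $I_{\beta,\delta}(D)/\beta\to P(D+\delta B)$ as $\beta\to0$.

Let us return to \eqref{formula}. The parameters not covered by Theorems~\ref{main} and~\ref{second} satisfy
\[
\Lambda^{-1}\le\frac\delta R\le\Lambda,\qquad\Lambda^{-1}\le\beta R<\min\left\{\gamma,\frac{(n-2)R}{R+\delta}\right\},
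\]
and our proof gives no explicit value for $\Lambda$. For all these parameters the layer increases the dispersion of the ball rather than reducing it, since $I_{\beta,\delta}(B_R)$ grows with $\delta$ as long as $\beta(R+\delta)\le n-1$ (see \cite[Proposition 5.1]{dnt}). By \eqref{two}, formula \eqref{formula} is correct there up to the factor $1+\frac1{(n-1)(n-3)}$. We expect that it is exact.

\vskip .2cm\noindent\textbf{Open Problem.} \textit{Prove or disprove that, for $n\ge4$ and every $\delta>0$, the ball maximizes $I_{\beta^*,\delta}$ in $\K_R$. This would give \eqref{formula} for all $\beta$ and $\delta$.}

\end{document}
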